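\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Bad}{\mathcal B}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmn}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Spanning Set Theorem\\[1mm] for VOA Modules}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Buhl's spanning set theorem for weak modules of $C_2$ co-finite vertex operator algebras, in Miyamoto's stronger form in which no index is repeated. The same argument gives module spanning sets with an arbitrary difference condition.
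\end{abstract}

\section{Introduction}

Let $C_2(V)$ be the span of the products $a_{-2}b$ in a vertex operator algebra $V$. The requirement that $V/C_2(V)$ be finite dimensional, known as $C_2$ co-finiteness, comes from Zhu's work on modular invariance \cite{Z}. It mentions no modules, yet it controls their size, and it does so through spanning sets. These are used, for example, in deducing regularity from rationality \cite{ABD} and in the theory of conformal blocks \cite{Gu}.

Gaberdiel and Neitzke \cite{GN} spanned $V$ by monomials with strictly ordered indices in the modes of representatives of $V/C_2(V)$. Buhl \cite{Bu} obtained a spanning set for every cyclic weak module, in which a nonnegative index may occur a bounded number of times. Miyamoto \cite[Lemma 2.4]{M} then removed these repetitions, and his is the shortest earlier proof that we know. There are also versions for twisted modules \cite{Y}, Poisson current algebras \cite{MNT}, quasimodules \cite{Bu2}, algebras with negative weights \cite{WY}, and general base rings \cite{Gr}.

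The proofs of Buhl and Miyamoto sort the modes with the commutator formula and remove repeated indices with other identities. They also keep track of the degree of a monomial, in order to know that the rewriting ends. In this paper we observe that one instance of Borcherds's identity treats an inversion and a repetition alike. It rewrites any product $a_mb_n$ with $m\geq n$ in terms of single modes and of products whose right hand index exceeds $n$. The truncation axiom prevents that index from growing forever. So we take a counterexample whose indices, read from the right, are as large as possible, and apply the identity once. No sorting and no degree count are needed.

The paper is arranged as follows. The second section fixes notation and states the earlier results. The third attaches an integer, its cost, to each monomial. The fourth proves the main theorem and compares the proof with Miyamoto's. The last section contains an application and the extension to larger differences.

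\section{Preliminaries}

We refer to \cite{LL} for the definition of a vertex operator algebra (VOA). Except in Theorem \ref{diff}, $V=\bigoplus_{n\geq0}V(n)$ is a VOA without negative weights. It is of CFT type if $V(0)=\C\vac$, which we do not assume. For homogeneous $a,b\in V$, the vector $a_jb$ is homogeneous and
\begin{equation}\label{weight}
\wt(a_jb)=\wt(a)+\wt(b)-j-1.
\end{equation}

\begin{de}
A weak $V$ module is a vector space $W$ with operators $a_n$ for $a\in V$ and $n\in\Z$, linear in $a$, such that:

1) (Truncation) For $a\in V$ and $v\in W$, $a_nv=0$ for all large $n$.

2) (Vacuum) $\vac_{-1}$ is the identity, and $\vac_n=0$ for $n\neq-1$.

3) (Borcherds's identity) For $a,b\in V$ and $p,q,r\in\Z$,
\begin{equation}\label{borcherds}
\sum_{i\geq0}\binom pi(a_{r+i}b)_{p+q-i}
=\sum_{i\geq0}(-1)^i\binom ri
\bigl(a_{p+r-i}b_{q+i}-(-1)^rb_{q+r-i}a_{p+i}\bigr).
\end{equation}
\end{de}

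Equation (\ref{borcherds}) is the Jacobi identity written in modes \cite{B,LL}. By truncation, its sums are finite when applied to any one vector. We call $n$ the \emph{index} of the mode $a_n$.

\begin{de}
For a weak module $W$ and $n\geq2$, let $C_n(W)=\Span\{a_{-n}v: a\in V,\ v\in W\}$. We say $W$ is $C_n$ co-finite if $\dim W/C_n(W)<\infty$.
\end{de}

Until Theorem \ref{diff}, we assume that $V$ is $C_2$ co-finite, and we fix a finite set $X$ of nonzero homogeneous vectors such that
\begin{equation}\label{X}
V=\C\vac+\Span X+C_2(V).
\end{equation}
We also fix a weak module $W$ generated by a vector $w$, and any integer $L\geq0$ such that $x_nw=0$ for all $x\in X$ and $n\geq L$.

In \cite{Bu}, $V$ is of CFT type and $X\cup\{\vac\}$ represents a basis of $V/C_2(V)$. The constant $L$ used there has the property above. There is one more constant,
$$Q=\max\{N,2B-1\}+1,$$
where $B$ is the largest weight in $X$, and $N$ is a positive integer with $V(i)\subseteq C_2(V)$ for all $i\geq N$. In particular $Q\geq2$. Writing $n_j$ for the index called $-n_j$ there, the main theorem of \cite{Bu} reads as follows.

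\begin{thm}\label{buhl}{\rm\cite[Theorem 1]{Bu}}
In this setting, $W$ is spanned by the vectors $x^1_{n_1}\cdots x^k_{n_k}w$ with $x^j\in X$ and $n_1\leq\cdots\leq n_k<L$, in which each negative index occurs at most once and each nonnegative index at most $Q-1$ times.
\end{thm}

Miyamoto \cite{M} showed that the indices may all be taken distinct and that CFT type is unnecessary. We prove the theorem in that form. The proof uses only (\ref{weight}), (\ref{X}) and the three module axioms. In particular it does not use the spanning set of \cite{GN}, which is the case $W=V$, $w=\vac$, $L=0$.

\section{Words and Their Cost}

We need to distinguish a monomial from the vector that it produces.

\begin{de}
A word is a formal expression $u=a^1_{n_1}\cdots a^k_{n_k}$ with $k\geq0$ and $n_j\in\Z$, whose letters $a^j$ are nonzero homogeneous vectors of $V$. It is standard if its letters lie in $X$ and $n_1<\cdots<n_k$. If $u$ is a concatenation $ht$ of two words, possibly empty, then $t$ is a tail of $u$.
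\end{de}

Words act on $W$, and the vectors $uw$ span $W$ because $w$ generates it. When we expand a word by an identity, we omit any term with a zero letter.

\begin{de}
The cost of a letter $a$ is the positive integer $c(a)=2\wt(a)+1$. The cost of a word is the sum of the costs of its letters.
\end{de}

The cost does not depend on the indices. It refines the total weight of the letters, which is the filtration level used in \cite{GN,Bu,M} and attributed in \cite{BK} to Watts. Shifting each weight by an integer is done in \cite{M,BK}. Our shift amounts to one half, so that a letter $a_jb$ never ties with the pair $a,b$.

\begin{lem}\label{cost}
Let $a$, $b$ and $a_jb$ be letters. Then $c(a_jb)<c(a)+c(b)$ if $j\geq-1$, and $c(a_jb)>c(a)+c(b)$ if $j=-2$.
\end{lem}

\pf By (\ref{weight}), $c(a_jb)=c(a)+c(b)-2j-3$. \epf

\section{A Module Spanning Set}

We use two instances of Borcherds's identity.

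\begin{lem}
For $a,b\in V$ and $m,n\in\Z$, the following hold on $W$:
\begin{align}
(a_{-2}b)_n&=\sum_{i\geq0}(i+1)\bigl(a_{-2-i}b_{n+i}-b_{n-2-i}a_i\bigr),
\label{split}\\
a_mb_n&=\sum_{i\geq0}\binom{m+1}{i}(a_{i-1}b)_{m+n+1-i}
-\sum_{i\geq1}\bigl(a_{m-i}b_{n+i}+b_{n-i}a_{m+i}\bigr).
\label{push}
\end{align}
\end{lem}

\pf For (\ref{split}), take $(p,q,r)=(0,n,-2)$ in (\ref{borcherds}). For (\ref{push}), take $(p,q,r)=(m+1,n,-1)$. The right side of (\ref{borcherds}) is then $\sum_{i\geq0}(a_{m-i}b_{n+i}+b_{n-1-i}a_{m+1+i})$, and we solve for its first term $a_mb_n$. \epf

\begin{thmn}\label{main}
Let $V=\bigoplus_{n\geq0}V(n)$ be a $C_2$ co-finite VOA, let $W$ be a weak module generated by $w$, and let $X$ and $L$ be as in Section 2. Then $W$ is spanned by the vectors
$$x^1_{n_1}x^2_{n_2}\cdots x^k_{n_k}w,\qquad k\geq0,\quad x^j\in X,\quad n_1<n_2<\cdots<n_k<L.$$
\end{thmn}

\pf Let $S$ be the span of these vectors. Then $sw\in S$ for every standard word $s$, since $sw=0$ if the last index is at least $L$. Call a word $u$ \emph{bad} if $uw\notin S$. Suppose that bad words exist, and let $c_0$ be their least cost. Let $\Bad$ be the set of bad words of cost $c_0$ whose letters all lie in $X$.

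\medskip
\noindent{\bf Part I: $\Bad$ is not empty.}
By (\ref{weight}) and (\ref{X}), each letter is a linear combination of letters of the same weight that are of three kinds: elements of $X$, the vacuum, and products $a_{-2}b$ of two letters. Expanding a bad word of cost $c_0$, we find a bad word of cost $c_0$ with letters of these kinds only. The vacuum does not occur in it, since a mode of $\vac$ either is zero or can be deleted, leaving a cheaper word. Nor does any $a_{-2}b$ occur, since (\ref{split}) and Lemma \ref{cost} would expand the word into cheaper words, none of which is bad. So this word lies in $\Bad$.

\medskip
\noindent{\bf Part II: Choosing a word.}
We choose $u\in\Bad$ from right to left, starting with the empty tail. Suppose that the word $t$ chosen so far is a proper tail of a member of $\Bad$. Consider the modes $x_n$ for which $x_nt$ is again a tail of a member of $\Bad$. Each has $x_ntw\neq0$, because a bad word does not kill $w$. Since $X$ is finite, truncation for the vector $tw$ bounds these $n$ from above. Take such a mode with the largest $n$, and replace $t$ by $x_nt$.

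The cost rises at each step and cannot exceed $c_0$. So the process ends with a word $u\in\Bad$, which by construction has this property:
\begin{quote}
$(*)$\quad If $y_nt$ is a tail of $u$, then no member of $\Bad$ has a tail $z_pt$ with $p>n$.
\end{quote}

\noindent{\bf Part III: The contradiction.}
Being bad, $u$ is not standard. Hence $u=h\,x_my_n\,t$ for some words $h,t$ and some $m\geq n$. By (\ref{push}), $uw$ is a finite linear combination of the vectors obtained by applying to $w$ the words
$$h\,(x_{i-1}y)_{m+n+1-i}\,t\quad(i\geq0)$$
and
$$h\,x_{m-i}y_{n+i}\,t,\qquad h\,y_{n-i}x_{m+i}\,t\quad(i\geq1).$$
The words in the first line cost less than $c_0$ by Lemma \ref{cost}, so they are not bad. Those in the second line have cost $c_0$ and letters in $X$, and the index just before $t$ exceeds $n$, because $m\geq n$. By $(*)$ they are not bad either. Therefore $uw\in S$, a contradiction. \epf

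Since $Q-1\geq1$, every vector listed in Theorem \ref{main} is among those listed in Theorem \ref{buhl}. This proves Theorem \ref{buhl}, with the same $X$, $L$ and $Q$.

\begin{rem}\rm
Part I is the replacement step of \cite{GN,Bu,M}. The use of $a_{-1}b$ to remove a repetition is due to Gaberdiel and Neitzke, and Miyamoto already argues with an extremal counterexample. Eliminating the leading monomial of a relation is the usual method of straightening, as in \cite{LW}.

The saving is in Parts II and III. Miyamoto filters $W$ by three parameters: total weight, degree and length. He minimizes the smallest index of a counterexample. To show that this minimum exists, he sorts the modes by commutators, bounds the indices from above, and uses the fixed degree to bound them from below. Induction on the length then orders all modes but the first. The remaining repetition is removed by the iterate formula, in two cases according to the sign of the index.

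Here there is one parameter, the extremal word exists by truncation alone, and (\ref{push}) is applied once, with no cases. The reason is the choice $p=m+1$ in (\ref{borcherds}), in place of the value $p=0$ that gives the iterate formula. It makes $a_mb_n$ the first term of the sum, whatever $m$ and $n$ are.
\end{rem}

\section{Additional Results}

We first record how the co-finiteness of modules, known from \cite{Bu,ABD}, follows from the spanning set.

\begin{cor}
In the setting of Theorem \ref{main}, $\dim W/C_n(W)\leq(1+|X|)^{L+n-1}$ for $n\geq2$. Hence every finitely generated weak $V$ module is $C_n$ co-finite.
\end{cor}

\pf Taking $b=\vac$ in (\ref{split}) gives $(a_{-2}\vac)_{-j}=j\,a_{-j-1}$ for $j\geq1$. So $a_{-j}W\subseteq C_n(W)$ for all $a\in V$ and $j\geq n$, and a spanning vector with $n_1\leq-n$ lies in $C_n(W)$. In each remaining spanning vector, every one of the $L+n-1$ indices $1-n,\ldots,L-1$ is either absent or carries a single element of $X$. This gives the bound. A finitely generated module is a finite sum of cyclic ones, which gives the last claim. \epf

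Buhl and Karaali \cite{BK} showed that representatives of $V/C_{d+1}(V)$ give a spanning set for $V$ itself in which adjacent indices differ by at least $d$. They obtain their straightening identities by solving a system of $d$ linear equations. The argument of Section 4 needs only one instance of (\ref{borcherds}) for this purpose, and it applies to every cyclic weak module. It also allows negative weights, for which a statement with difference one is given in \cite[Section 1]{M} and \cite[Lemma 3.8]{WY}.

\begin{thmn}\label{diff}
Let $d\geq1$, and let $V$ be a VOA, not necessarily $C_2$ co-finite, with $V(n)=0$ for $n\leq-d$. Let $X$ be a set of nonzero homogeneous vectors, finitely many of each weight, such that $V=\C\vac+\Span X+C_{d+1}(V)$. Then a weak module generated by $w$ is spanned by the vectors
$$x^1_{n_1}\cdots x^k_{n_k}w,\qquad k\geq0,\quad x^j\in X,\quad n_{j+1}-n_j\geq d\ \text{ for }1\leq j<k.$$
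\end{thmn}

\pf Let $S$ be the span of these vectors. Give a letter the cost $c(a)=2\wt(a)+2d-1$, again a positive integer, and define bad words, $c_0$ and $\Bad$ as before. By (\ref{weight}),
$$c(a_jb)=c(a)+c(b)-2(j+d)-1.$$
So $a_jb$ is cheaper than the pair $a,b$ for $j\geq-d$, and more expensive for $j=-d-1$.

With $(p,q,r)=(0,n,-d-1)$, identity (\ref{borcherds}) expands $(a_{-d-1}b)_n$ into products of one mode of $a$ and one mode of $b$. Hence Part I holds with $a_{-d-1}b$ in place of $a_{-2}b$. Part II holds because only finitely many elements of $X$ cost at most $c_0$. It gives $u\in\Bad$ satisfying $(*)$.

Since $u$ is bad, $u=h\,x_my_n\,t$ with $m+d>n$. Taking $(p,q,r)=(m+d,n,-d)$ in (\ref{borcherds}) gives
\begin{align*}
x_my_n={}&\sum_{i\geq0}\binom{m+d}{i}(x_{i-d}y)_{m+n+d-i}
-\sum_{i\geq1}\binom{d+i-1}{i}x_{m-i}y_{n+i}\\
&+(-1)^d\sum_{i\geq0}\binom{d+i-1}{i}y_{n-d-i}x_{m+d+i}.
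\end{align*}
Placed between $h$ and $t$, the first sum gives words of cost less than $c_0$. The other two give words of cost $c_0$, with letters in $X$, whose index just before $t$ exceeds $n$. None of these words is bad, so $uw\in S$, a contradiction. \epf

\end{document}
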